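\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\def\eps{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\bf A computer-free proof that the symmetric and alternating groups
have different sets of character degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Debaene's theorem that, for $n\geq5$, each of the groups $S_n$ and $A_n$ has an irreducible representation whose dimension is not that of an irreducible representation of the other. No computer calculation is needed. The proof combines a parity argument for hook products with a convexity estimate, and treats small $n$ by a congruence.
\end{abstract}

\section{Introduction and statement of results}

How much of a finite group $G$ is visible in the set $\cd(G)$ of dimensions of its irreducible complex representations? Huppert conjectured that a nonabelian simple group is determined by this set, up to an abelian direct factor. For the alternating groups this was proved by Bessenrodt, Tong-Viet and Zhang \cite{BTZ}. The last step of their proof is to tell $A_n$ from $S_n$. For this they rely on the following theorem, conjectured by Tong-Viet \cite{Tong} and proved by Debaene \cite{Debaene}.

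\begin{thm}\label{main}
For all $n\geq3$ we have $\cd(S_n)\neq\cd(A_n)$. For $n\geq5$, neither of these sets contains the other.
\end{thm}

Debaene's argument applies to $n\geq677$, and rests on two lemmas about primes which are checked by computer up to about $2\cdot10^6$. The remaining $n$ are settled by an extensive case analysis and several hours of further computation. The proof given here can be checked by hand, and treats odd and even $n$ together. From prime number theory it uses only Breusch's form of Bertrand's postulate, two standard bounds for Chebyshev's functions, and the list of primes below $200$.

For $n\geq96$ we use the partitions proposed by Tong-Viet, and we keep Debaene's general plan. Primes near $n/2$ force a competing diagram to have two long lines, a large prime factor in a short interval prevents these lines from being very unequal, and the size of the hook product does the rest. The use of large primes in such questions goes back at least to \cite{BBOO}. Two changes make this plan work from $n=96$ onwards. First, our hook product is $2k+1$ times a square, so it is enough to find a prime occurring to an odd power, and we may look for it in the whole interval between the lengths of the two lines. Second, one convexity argument disposes of all diagrams with three or more boxes off these lines. For $n\leq95$ we choose other partitions, built around a hook of prime length. (In that range we therefore do not reprove Debaene's result that Tong-Viet's particular partitions work.)

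We write $\lambda^*$ for the conjugate of a partition $\lambda$ of $n$, and $(i,j)$ for the box in row $i$ and column $j$ of its diagram. The product of the hook lengths is $\Pi(\lambda)$, and $f(\lambda)=n!/\Pi(\lambda)$. The set $\cd(S_n)$ consists of the numbers $f(\lambda)$. The set $\cd(A_n)$ consists of the numbers $f(\lambda)$ with $\lambda\neq\lambda^*$ and the numbers $f(\lambda)/2$ with $\lambda=\lambda^*$. See \cite{JK} for these facts and for the Murnaghan--Nakayama rule.

Call $\lambda$ \emph{isolated} if
\[
\Pi(\mu)/\Pi(\lambda)\notin\{\tfrac12,1,2\}\qquad\text{for every partition $\mu\neq\lambda$ of $n$.}
\]
An isolated partition is self-conjugate, and it satisfies
\[
f(\lambda)\in\cd(S_n)\setminus\cd(A_n),\qquad f(\lambda)/2\in\cd(A_n)\setminus\cd(S_n).
\]
We exhibit an isolated partition of every $n\geq5$, in Theorems~\ref{large} and~\ref{small}. Since $2\in\cd(S_n)\setminus\cd(A_n)$ for $n=3,4$, this proves Theorem~\ref{main}.

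\section{Proofs}

For real $x>0$ we write $x!=\Gamma(x+1)$. We use the standard bounds
\[
1\leq\frac{x!}{\sqrt{2\pi x}\,(x/e)^x}\leq e^{1/(12x)},\qquad 0<\frac{d^2}{dx^2}\log x!<\frac1x .
\]
We begin with two lemmas on primes.

\begin{lem}\label{gap}
If $p<P$ are consecutive primes and $p\geq43$, then $8P\leq9p+1$.
\end{lem}
\begin{proof}
Breusch \cite{Breusch} proved that there is a prime between $x$ and $9x/8$ for every $x\geq48$. This covers $p\geq53$, and the pairs $(43,47)$ and $(47,53)$ also satisfy the inequality.
\end{proof}

The next lemma is a variant of Sylvester's theorem, proved by the method of Erd\H{o}s \cite{Erdos}.

\begin{lem}\label{window}
Let $I$ be a set of $L$ consecutive integers with midpoint $M\geq43$, and suppose that $L\geq\frac65\sqrt M$. Then some $j\in I$ with $j\neq M$ has a prime factor $\ell>\min(M,\frac32L)$.
\end{lem}
\begin{proof}
We may assume that $I$ contains no prime larger than $M$. Then $L<M/4$ by Lemma~\ref{gap}, so $I\subset(\frac78M,\frac98M)$ and all elements of $I$ exceed $\frac32L$. Hence we may also assume that $I$ contains no prime, except possibly $M$.

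Suppose that $M<169$, and note that $L\geq8$. The only maximal runs of eight or more composite numbers below $191$ are $114$--$126$, $140$--$148$ and $182$--$190$, and these are too short to contain $I$. So $M$ is prime, $L\geq9$ is odd, and $M\pm2$, $M\pm4$ are composite. This leaves $M\in\{53,89,157\}$. In each case $M-6$ is prime, so $L\leq11$, which forces $M=53$. Now take $j=57$ and $\ell=19$.

Suppose that $M\geq169$ and that the lemma fails. Let $N=\max I$. The part of $\binom NL$ made up of primes larger than $\frac32L$ is at most $M$, and every prime power dividing $\binom NL$ is at most $N$. Rosser and Schoenfeld \cite[Theorems 9 and 13]{RS} proved that Chebyshev's functions satisfy $\theta(x)<1.01624x$ and $\psi(x)-\theta(x)<1.42620\sqrt x$ for all $x>0$. Therefore
\[
\log\binom NL\leq\log M+\theta(\tfrac32L)+\psi(N)-\theta(N)\leq\log M+1.53L+1.52\sqrt M .
\]
On the other hand, the product of the elements of $I$ is at least $(M^2-L^2/4)^{L/2}\geq(Me^{-0.01})^L$, and $L!\leq e\sqrt L(L/e)^L$. Combining these bounds gives
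\[
L\Bigl(\log\frac ML-0.54\Bigr)\leq1.52\sqrt M+\tfrac32\log M+1<2.2\sqrt M .
\]
The left side is concave in $L$, and exceeds $2.2\sqrt M$ both at $L=\frac65\sqrt M$ and at $L=M/4$. This is a contradiction.
\end{proof}

We turn to hook lengths. For a partition $\tau$ and a positive integer $x\geq\tau_1$, let
\[
R_x(\tau)=\{x+1-j+\tau_j^*\mid1\leq j\leq x\},\qquad J_x(\tau)=\prod_{(i,j)\in\tau}\Bigl(1+\frac1{x+i-j}\Bigr).
\]
Thus $R_x(\tau)$ is the set of hook lengths in the first row of $(x,\tau_1,\tau_2,\dots)$.

\begin{lem}\label{row}
Let $\tau$ have $t$ boxes. Then $R_x(\tau)$ contains all positive integers up to $x-t$, and none larger than $x+t$. The product of its elements is $x!\,J_x(\tau)$, and $1\leq J_x(\tau)\leq(x+1)^{t/x}$.
\end{lem}
\begin{proof}
The first statement is clear. The factors of $J_x(\tau)$ in column $j$ telescope to $(x+1-j+\tau_j^*)/(x+1-j)$, which gives the product. The numbers $1+1/(x+1-j)$ for $1\leq j\leq x$ increase with $j$ and have product $x+1$. So the first $\tau_i$ of them have product at most $(x+1)^{\tau_i/x}$, and this bounds the contribution of row $i$.
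\end{proof}

We will describe a partition $\mu$ by two lines and a remainder $\tau$, in one of two ways.
\begin{itemize}
\item[(I)] The first row has $A+1$ boxes, the first column has $B+1$ boxes, and the other boxes form $\tau$. The hook lengths of $\mu$ are $A+B+1$, the elements of $R_A(\tau)$ and of $R_B(\tau^*)$, and the hook lengths of $\tau$.
\item[(II)] We have $\mu=(A-1,B,\tau_1,\tau_2,\dots)$. The hook lengths of $\mu$ are the elements of $R_A(\tau)$ other than $A-B$, the elements of $R_B(\tau)$, and the hook lengths of $\tau$.
\end{itemize}
By Lemma~\ref{row},
\begin{equation}\label{formula}
\Pi(\mu)=c\,A!\,B!\,\Pi(\tau)\,J,\qquad
(c,J)=\begin{cases}\bigl(A+B+1,\ J_A(\tau)J_B(\tau^*)\bigr)&\text{in type I},\\[2pt]
\bigl(1/(A-B),\ J_A(\tau)J_B(\tau)\bigr)&\text{in type II}.\end{cases}
\end{equation}

\begin{thm}\label{large}
Let $n=2k+1+\eps\geq96$ with $\eps\in\{0,1\}$. Put $\lambda=(k+1,1^k)$ if $\eps=0$, and $\lambda=(k+1,2,1^{k-1})$ if $\eps=1$. Then $\lambda$ is isolated.
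\end{thm}
\begin{proof}
We have $k\geq47$. By \eqref{formula},
\[
\Pi(\lambda)=(2k+1)\,k!^2\gamma=(2k+1)Q^2,\qquad \gamma=(1+1/k)^{2\eps},
\]
where $Q=k!$ if $\eps=0$ and $Q=(k+1)(k-1)!$ if $\eps=1$. Suppose that $\mu\neq\lambda$ and that $\rho=\Pi(\mu)/\Pi(\lambda)$ lies in $\{\frac12,1,2\}$. After conjugating, we may assume that $a=\mu_1\geq\mu_1^*$. Let $\nu$ be $\mu$ with its first row removed, and put
\[
b=\max(\nu_1,\nu_1^*),\qquad t=n-a-b .
\]

\medskip\noindent\textbf{Step one: two long lines.} We claim that
\begin{equation}\label{lines}
b\geq\tfrac29n,\qquad a\leq\tfrac58n .
\end{equation}
Let $p$ be the largest prime factor of $Q$, and let $P$ be the next prime. Then $43\leq p\leq n/2$ and $P\geq k$, so Lemma~\ref{gap} gives $n\leq2P+2\leq\frac94(p+1)$. Since $P<2k+1<3P$, the prime $P$ does not divide $2k+1$. Hence $\Pi(\mu)$ is divisible by $p^2$ and not by $P$. We show that
\begin{equation}\label{lines2}
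b\geq\tfrac12(p+1),\qquad a\leq n-2p+P .
\end{equation}
If $p\mid\Pi(\nu)$, then $\nu$ has a hook of length at least $p$, so $2b-1\geq p$ and $a\leq n-p$. Otherwise, as $n<p^2$, two of the distinct hook lengths in the first row of $\mu$ are multiples of $p$. Then $a+\nu_1^*\geq2p$, and so $\mu_2\leq n-2p+1$. The first row ends with the hook lengths $a-\mu_2,\dots,2,1$, so $a-\mu_2<P$. Thus $a\leq n-2p+P$, and
\[
b\geq2p-a\geq4p-3P-2\geq\tfrac18(5p-19)\geq\tfrac12(p+1).
\]
This proves \eqref{lines2}. Using $8P\leq9p+1$ and $p+1\geq\frac49n$ we get $b\geq\frac29n$ and $a\leq\frac{11}{18}n+1$, and \eqref{lines} follows.

If $b=\nu_1^*$, we regard $\mu$ as being of type I, with $(A,B)=(a-1,b)$. Otherwise we regard it as being of type II, with $(A,B)=(a+1,b)$. In both cases $\tau$ has $t$ boxes and $A\geq B\geq22$. Put
\[
\Delta=A-B,\qquad M=\tfrac12(A+B+1),\qquad \delta=A+B-2k .
\]
Then $\delta=\eps-t$ in type I, and $\delta=\eps+2-t$ in type II.

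\medskip\noindent\textbf{Step two: the lines are balanced.} We claim that
\begin{equation}\label{balance}
\Delta<2t+\max\bigl(4t,\tfrac65\sqrt M\bigr).
\end{equation}
Suppose not. The set $I=\{B+t+1,\dots,A-t\}$ has midpoint $M$, and its size $L=\Delta-2t$ is at least $4t$ and at least $\frac65\sqrt M$. We have $2M\geq n-t\geq n-\Delta/6$, and $\Delta\leq\frac{29}{72}n+1$ by \eqref{lines}. It follows that $M\geq43$, $M\geq\Delta+2$ and $L\geq8$. Take $j$ and $\ell$ as in Lemma~\ref{window}. Then
\[
\ell>\Delta,\qquad\ell>L+t+2,\qquad\ell^2>2M>j .
\]

As $\ell>\Delta$, the number $j$ is the only multiple of $\ell$ in $(B-t,A+t]$. By Lemma~\ref{row} it lies in $R_A$ but not in $R_B$, whereas the positive integers up to $B-t$ lie in both. The prime $\ell$ does not divide $\Delta$ or $\Pi(\tau)$. Nor does it divide $A+B+1=2M$, because $0<|2j-2M|<L$. So $\ell$ occurs to an odd power in $\Pi(\mu)$.

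However, $2j-(2k+1)=(2j-2M)+\delta$ is odd and has absolute value at most $L+t+2$. So $\ell\nmid2k+1$, and the odd prime $\ell$ occurs to an even power in $\Pi(\lambda)$. This contradiction proves \eqref{balance}.

\medskip\noindent\textbf{Step three: $t\geq3$ is impossible.} We have $J\leq23^{t/11}\leq(4/3)^t$ by Lemma~\ref{row}, and $\Pi(\tau)\leq t!$. Since $(a+b)(a+1-b)\leq a(a+1)$, formula \eqref{formula} gives in both types
\[
f(\mu)\geq D(a,b,t):=\frac{n!\,(a+1-b)}{(a+1)!\,b!\,t!}\Bigl(\frac34\Bigr)^t .
\]
Also $f(\lambda)$ equals $\binom{2k}k$ or $\frac{k^2}{2k+1}\binom{2k+2}{k+1}$, so $2f(\lambda)<0.4\sqrt n\,2^n$. It therefore suffices to show that $D(a,b,t)>0.4\sqrt n\,2^n$ when $t\geq3$.

We have $M\leq n/2$ and $a-n/2\leq\frac12(\Delta+1-t)$. Thus \eqref{balance} yields
\[
a-n/2\leq g(t):=\max\bigl(\tfrac52t,\ \tfrac12(t+1+\sqrt n)\bigr).
\]
The function $g$ is convex, with $g(3)\leq\sqrt n-\frac32$ and $g(\frac5{63}n)=\frac{25}{126}n$. Together with $a\geq b\geq\frac29n$, this places $(a,b,t)$ in the convex hull of the points
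\[
V_1=(u,u,3),\quad V_2=(u+\sqrt n,\,u-\sqrt n,\,3),\quad V_3=\tfrac n{63}(44,14,5),\quad V_4=\tfrac n9(2,2,5),
\]
where $u=(n-3)/2$. Indeed, for fixed $t$ the coordinate $a$ is bounded below by the segment $V_1V_4$, and above by $V_2V_3$ or $V_3V_4$. As $\log D$ is concave on this hull, we need only check these four points.

Stirling's formula gives $(2u)!/u!^2\geq4^u/(2\sqrt u)$, so
\[
D(V_1)=\frac9{64}\,n(n-2)\frac{(2u)!}{u!^2}>\frac{n-2}{81}\sqrt n\,2^n>\sqrt n\,2^n .
\]
The bound on the second derivative of $\log x!$, together with $u-\sqrt n\geq0.38n$, gives
\[
\frac{D(V_2)}{D(V_1)}\geq(2\sqrt n+1)\,\frac{u+1}{u+1+\sqrt n}\,\exp\Bigl(-\frac n{u-\sqrt n}\Bigr)>20\cdot\frac34\cdot\frac1{14}>1 .
\]
At $V_3$ and $V_4$, Stirling's formula and $abt\leq(n/3)^3$ give
\[
D\geq\frac{a+1-b}{a+1}\cdot\frac4{5n}\,X^n,\qquad\text{where }X^n=\frac{n^n(3/4)^t}{a^ab^bt^t}.
\]
Here $X=2.145\ldots$ at $V_3$ and $X=2.305\ldots$ at $V_4$. Hence
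\[
\frac{D(V_3)}{\sqrt n\,2^n}>\frac{8\cdot1.072^n}{15\,n^{3/2}},\qquad
\frac{D(V_4)}{\sqrt n\,2^n}>\frac{16\cdot1.15^n}{5\,n^{5/2}} .
\]
Both right-hand sides exceed $0.44$ at $n=96$ and increase from there on.

\medskip\noindent\textbf{Step four: $t\leq2$ is impossible.} Now $\Pi(\tau)=t!$, and \eqref{balance} reads $\Delta<2t+\frac65\sqrt M$ with $M=k+\frac12(\delta+1)$. By \eqref{formula},
\[
\rho=\frac{c\,t!\,k^\delta}{2k+1}\,E,\qquad\text{where }E=\frac{A!\,B!}{k!^2k^\delta}\cdot\frac J\gamma .
\]
Since $x!\geq k!\,k^{x-k}$ for all integers $x\geq0$, we have $E\geq1/\gamma>0.95$.

If $\delta\leq1$, write $A=k+r$ and $B=k-s$, so that $r\geq-1$ and $s\geq0$. Applying $1+x\leq e^x$ to each factor, we get
\begin{equation}\label{E}
\log E\leq\frac{r(r+1)+s(s-1)}{2B}+\frac{2t}{B-1}=\frac{\Delta^2+\delta^2+2\delta}{4B}+\frac{2t}{B-1}.
\end{equation}
Here $-2\leq\delta\leq1$, $\Delta<2\sqrt k$ and $B>0.83k$. So $E<4$ whenever $\delta\leq1$.

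\emph{Type I.} Here $c=2k+1+\delta$. If $\delta=1$ then $\rho>0.95k>2$, and if $\delta<0$ then $\rho<8/k<\frac12$. If $\delta=0$, then $t=\eps$, $\rho=E$ and $r=s$, with $r\geq1$ because $\mu\neq\lambda$. In this case $A!B!>k!^2$ and $J\geq\gamma$, so $\rho>1$. Moreover $r<1+\frac35\sqrt{k+1/2}<\frac34\sqrt k$ and $B>0.89k$. Then \eqref{E} gives $\log\rho<0.69$, so $1<\rho<2$.

\emph{Type II.} Here $c=1/\Delta$. If $\delta\geq2$, then $t\leq1$ and $\Delta<1.52\sqrt k$, so $\rho>0.3\sqrt k>2$. If $\delta=0$, then $\rho<8/(2k+1)<\frac12$. Finally let $\delta=1$, so that $t=\eps+1$, $\Delta$ is odd and $\rho<E/\Delta$. When $\Delta\leq7$ we have $B\geq44$, and \eqref{E} gives $E<\frac32$. Together with $E<4$, this shows that $\rho<\frac12$ unless $\Delta=1$. For $\Delta=1$ we have
\[
\rho=t!\,\frac{k}{2k+1}\,E=t!\,\frac{k+1}{2k+1}\cdot\frac J\gamma .
\]
As $E<\frac32$ and $J\geq\gamma$, this lies strictly between $t!/2$ and $t!$, where $t!\in\{1,2\}$.

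In no case does $\rho$ lie in $\{\frac12,1,2\}$, and the proof is complete.
\end{proof}

\section{Small values of $n$}

\begin{thm}\label{small}
Every $n$ with $5\leq n\leq95$ has an isolated partition.
\end{thm}
\begin{proof}
For $n=5,\dots,10$, the character tables in \cite[Appendix I]{JK} show that
\[
(3,1^2),\quad(3,2,1),\quad(4,1^3),\quad(4,2,1^2),\quad(5,1^4),\quad(4,3,2,1)
\]
are isolated. Their dimensions are $6,16,20,90,70,768$.

For $11\leq n\leq95$ we write $n=p+m$, with $p=2K+1\geq11$ prime, and choose a self-conjugate partition $\sigma$ of $m$, according to the following table.
\begin{center}
\begin{tabular}{c|c|c|l}
$m$&$\sigma$&$f(\sigma)$&$n$\\\hline
$0$&$\emptyset$&$1$&$n$ prime\\
$1$&$(1)$&$1$&$n-1$ prime\\
$3$&$(2,1)$&$2$&$16,22,26,34,40,46,50,56,64,70,76,82,86,92$\\
$4$&$(2,2)$&$2$&$15,21,27,33,35,45,51,57,63,65,75,77,87,93$\\
$5$&$(3,1,1)$&$6$&$28,36,52,58,66,78,88,94$\\
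$6$&$(3,2,1)$&$16$&$25,49,85,95$\\
$8$&$(3,3,2)$&$42$&$39,55,69,81,91$
\end{tabular}
\end{center}
Let $\lambda$ be the partition of type I with $A=B=K$ and $\tau=\sigma$. Suppose that $\mu\neq\lambda$ and that $\rho=\Pi(\mu)/\Pi(\lambda)$ lies in $\{\frac12,1,2\}$. Since $p\mid\Pi(\lambda)$ and $n<2p$, exactly one box of $\mu$ has hook length $p$.

We first show that this box is $(1,1)$. This is clear for $m=0$, so let $m\geq1$ and suppose otherwise. We argue as in \cite[Lemma 2.5]{Debaene}. After conjugating, the box $(1,2)$ has hook length $\mu_1+\mu_2^*-2\geq p$. As $n\geq\mu_1+\mu_2+2(\mu_2^*-2)$, we get $\mu_1-\mu_2\geq2p-n=p-m$, and so $(p-m)!$ divides $\Pi(\mu)$. But some odd prime $\ell\leq p-m$ does not divide $\Pi(\lambda)$. For $n=15,16$ take $\ell=5$. In all other cases take the least prime larger than $K+\sigma_1$; apart from $p$, no hook length of $\lambda$ exceeds $K+\sigma_1$. The inequality $\ell\leq p-m$ follows from $\ell\leq K+9$ when $p\geq37$, and is read off from the table when $p\leq31$.

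Thus $\mu$ is of type I, with $A=K+y$ and $B=K-y$ for some integer $y$, and with a partition $\kappa$ of $m$ as remainder. By the Murnaghan--Nakayama rule, its character takes the value $\pm f(\kappa)$ on a $p$-cycle. This value is congruent to $f(\mu)$ modulo $p$. The same holds for $\lambda$ and $\sigma$, so
\begin{equation}\label{congruence}
f(\kappa)\equiv\pm T\pmod p,\qquad\text{where }T=f(\sigma)/\rho .
\end{equation}
On the other hand, \eqref{formula} gives
\begin{equation}\label{G}
\frac{f(\kappa)}T=\frac{G(\kappa,y)}{G(\sigma,0)},\qquad
G(\kappa,y)=(K+y)!\,(K-y)!\prod_{(i,j)\in\kappa}\varphi(y+i-j),
\end{equation}
where
\[
\varphi(x)=\Bigl(1+\frac1{K+x}\Bigr)\Bigl(1+\frac1{K-x}\Bigr)=1+\frac p{K^2-x^2}\qquad(|x|<K).
\]
The function $\varphi$ is even, log-convex, and strictly increasing in $|x|$. Also $(K+y)!(K-y)!>K!^2$ for $y\neq0$.

\medskip\noindent\textbf{Case one: $m\in\{5,6\}$.} For $m=5$ we have $f(\kappa)\in\{1,4,5,6\}$, $T\in\{3,6,12\}$ and $p\geq23$. For $m=6$ we have $f(\kappa)\in\{1,5,9,10,16\}$, $T\in\{8,16,32\}$ and $p\in\{19,43,79,89\}$. In both cases \eqref{congruence} forces $f(\kappa)=T=f(\sigma)$, and hence $\kappa=\sigma$. Then $y\neq0$. Pairing the boxes $(i,j)$ and $(j,i)$ and using log-convexity, we find $G(\sigma,y)>G(\sigma,0)$. This contradicts \eqref{G}.

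\medskip\noindent\textbf{Case two: $m\in\{0,1,3,4,8\}$.} The numbers $y+i-j$ for $(i,j)\in\kappa$ take each value at most once if $m\leq3$, and at most twice if $m\leq8$. Subject to this restriction, the numbers $|i-j|$ for $(i,j)\in\sigma$ are as small as possible: for $m=1,3,4,8$ they are
\[
(0),\qquad(0,1,1),\qquad(0,0,1,1),\qquad(0,0,1,1,1,1,2,2).
\]
So $G(\kappa,y)\geq G(\sigma,0)$. Equality would require that $y=0$ and that $\kappa$ fits in a square of side $\sigma_1$, which means $\mu=\lambda$. Hence $f(\kappa)>T$ by \eqref{G}.

For $m\leq4$ we have $f(\kappa)\leq3$, so $2f(\kappa)\pm2T$ are positive integers not exceeding $10$. This contradicts \eqref{congruence}. For $m=8$ we have $T\in\{21,42,84\}$, and so $f(\kappa)\in\{28,35,42,56,64,70,90\}$. The only primes above $23$ which divide one of the numbers $f(\kappa)\pm T$ with $f(\kappa)>T$ are $29$, $37$, $43$ and $53$. Since $p\in\{31,47,61,73,83\}$, this again contradicts \eqref{congruence}.
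\end{proof}

\end{document}
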